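\documentclass{amsart}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\surf}{\mathcal{H}^{n-1}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Affine approximation and rectifiability of quasispheres]{Affine Approximation and Rectifiability of Quasispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Badger, Gill, Rohde and Toro that a square Dini condition on the dilatation makes a quasisphere rectifiable, with local bi-Lipschitz parameterizations of constant arbitrarily close to 1. The proof consists of one integration by parts and one ordinary differential equation. It also removes the logarithmic factor from their hypothesis, which answers a question they left open.
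\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $f:\RR^n\to\RR^n$ be quasiconformal. The set $f(\Sph)$ is called a \emph{quasisphere}. Snowflake constructions show that its dimension may be larger than $n-1$, and that its $(n-1)$-dimensional Hausdorff measure $\surf$ may be infinite even if the distortion of $f$ dies out at the sphere. How fast must the distortion decay for $f(\Sph)$ to be rectifiable? Badger, Gill, Rohde and Toro \cite{BGRT} answered this question up to a logarithm. The purpose of this note is to prove their theorem by a direct argument, in which the logarithm does not arise.

We use the notation of \cite{BGRT}. For a matrix $A$, let $\|A\|$ and $\ell(A)$ be its largest and smallest singular values. The \emph{maximal dilatation} of a homeomorphism $f\in W^{1,n}_{\mathrm{loc}}$ on an open set $\Omega$ is
\begin{equation}\label{dilatation}
K_f(\Omega)=\esssup_{x\in\Omega}\,\max\left\{\frac{\|f'(x)\|^n}{|Jf(x)|},\frac{|Jf(x)|}{\ell(f'(x))^n}\right\},
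\end{equation}
and $f$ is \emph{$K$-quasiconformal} if $K_f(\RR^n)\leq K<\infty$. Put $\tK_f=K_f-1$ and $A_t=\{x:1-t<|x|<1+t\}$. The quasisphere is \emph{asymptotically conformal} if $\tK_f(A_t)\to0$ as $t\to0$. A set $\Sigma\subset\RR^n$ \emph{admits local $(1+\delta)$-bi-Lipschitz parameterizations} if each of its points has a relatively open neighborhood which is the image of a ball in $\RR^{n-1}$ under a bijection $\tau$, with both $\tau$ and $\tau^{-1}$ being $(1+\delta)$-Lipschitz. Restricting $\tau$ then parameterizes the intersections of $\Sigma$ with small balls.

In the plane, for maps that are conformal in the unit disk, Anderson, Becker and Lesley \cite{ABL} derived finite length of $f(S^1)$ from the integrability of $\tK_f(A_t)^2\,dt/t$; see also Dyn'kin \cite{Dy}. In every dimension, Mattila and Vuorinen \cite{MV} showed that $f|_{\Sph}$ is Lipschitz when $\tK_f(A_t)\,dt/t$ is integrable. The main theorem of \cite{BGRT} states that an asymptotically conformal quasisphere with
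\begin{equation}\label{logdini}
\int_0^1\left(\tK_f(A_t)\log\frac1{\tK_f(A_t)}\right)^2\frac{dt}{t}<\infty
\end{equation}
admits local $(1+\delta)$-bi-Lipschitz parameterizations for all $\delta>0$, and so is rectifiable and of finite measure.\footnote{By monotonicity, \eqref{logdini} forces $\tK_f(A_t)$ to tend to $0$ or to $1$. The value $1$ comes only from the zero of the logarithm. It is tacitly excluded in \cite{BGRT}, whose abstract and proof both take the limit to be $0$.} The authors asked whether the logarithm can be dropped. It can.

\begin{theorem}\label{main}
Let $f:\RR^n\to\RR^n$ be quasiconformal, $n\geq2$, and suppose that
\begin{equation}\label{dini}
\int_0^1\tK_f(A_t)^2\,\frac{dt}{t}<\infty.
\end{equation}
Then for every $\delta>0$ the quasisphere $f(\Sph)$ admits local $(1+\delta)$-bi-Lipschitz parameterizations. It is also a bi-Lipschitz image of $\Sph$. In particular, it is $(n-1)$-rectifiable and $\surf(f(\Sph))<\infty$.
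\end{theorem}

Since $\log(1/\tK_f(A_t))\geq1$ for small $t$ in the asymptotically conformal case, Theorem \ref{main} contains \cite[Theorem 1.1]{BGRT}. It also contains \cite[Theorem 1.2]{BGRT}, which imposes a square Dini condition on $\sup_{z\in\Sph}H_f(B(z,t))-1$, where $H_f$ is the weak quasisymmetry constant; this is because $K_f\leq H_f^{n-1}$ on every ball. The exponent 2 cannot be increased; see the examples discussed in \cite[\S1]{BGRT}.

The proof in \cite{BGRT} has three stages. The dilatation bounds $H_f$, through moduli of Teichm\"uller rings and distortion estimates of Vuorinen and Seittenranta. Next $H_f$ bounds the flatness of $f(\Sph)$, following Prause \cite{P}. Finally, Toro's parameterization theorem \cite{T} is applied. Azzam, Badger and Toro \cite{ABT} carried the last two stages to higher codimension, using the parameterization theorem of David and Toro \cite{DT}. We use none of these results. Instead of approximating the set $f(\Sph)$ by planes, we approximate the map $f$ by affine maps. Write
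\[
D(z,t)=\diam f(B(z,t)).
\]

\begin{theorem}\label{param}
Let $f:\RR^n\to\RR^n$ be quasiconformal, and let $\omega:(0,t_0]\to[0,\infty)$ be nondecreasing with $\int_0^{t_0}\omega(t)^2\,dt/t<\infty$. Suppose that for all $z\in\Sph$ and $0<t\leq t_0$ there is an affine map $L$ such that
\begin{equation}\label{affine}
\sup_{B(z,2t)}|f-L|\leq\omega(t)\,D(z,2t).
\end{equation}
Then all the conclusions of Theorem \ref{main} hold.
\end{theorem}

To prove Theorem \ref{param}, we mollify $f$ at scale $t$ and move the points of the resulting smooth spheres in the normal direction as $t\to0$. Lengths change at a rate bounded by speed times curvature, and each factor contributes one power of $\omega$. This is an infinitesimal form of the Pythagorean gain that underlies \cite{T} and \cite{DT}. Mollification has been used in Reifenberg-type constructions by Hong and Wang \cite{HW}, and almost affine maps appear in connection with quasiplanes in \cite{ABT}.

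To verify \eqref{affine}, we compare $\log|f(x)-f(y)|$ with $\log|x-y|$ by an energy estimate (Theorem \ref{approx}). The starting point is Reshetnyak's observation that $\log|f|$ solves an equation in divergence form; see \cite[Chapter 14]{HKM}. The weight in the estimate is the usual one from Saint-Venant decay arguments, and the affine map is an averaged Taylor polynomial, a device that goes back to Sobolev. The closest earlier estimate is Reshetnyak's stability theorem \cite{Re}, which for $n\geq3$ approximates $f$ by M\"obius maps with error $O(K-1)$; a recent account is given by Zhang \cite{Z}. Qualitative results on asymptotic linearity are in \cite{GMRV}. Our argument needs neither the stability theorem nor Liouville's theorem.

We use only the following textbook properties of a $K$-quasiconformal map $f:\RR^n\to\RR^n$; see \cite{V} for the first and \cite[Theorem 11.14]{H} for the second.
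\begin{enumerate}
\item[(Q1)] The map $f$ is onto and $f^{-1}$ is $K$-quasiconformal. Both maps preserve null sets and are differentiable almost everywhere. The Jacobian $Jf$ is positive almost everywhere or negative almost everywhere, and the change of variables formula holds.
\item[(Q2)] There is $M=M(n,K)$ such that $|f(x)-f(z)|\leq M|f(y)-f(z)|$ whenever $|x-z|\leq2|y-z|$.
\end{enumerate}
Iterating (Q2) gives
\begin{equation}\label{qs}
D(z,2^kt)\leq2M^k|f(y)-f(z)|\quad\text{if }|y-z|=t\text{ and }k=1,2,\dots.
\end{equation}
The letters $c$ and $C$ denote positive constants that depend at most on $n$ and $K$.

There are two further sections. Theorem \ref{param} is proved in \S2. In \S3 we construct the affine maps and deduce Theorem \ref{main}.

\section{Affine Approximation and Local Parameterizations}

In this section we prove Theorem \ref{param}. Replacing $\omega(t)$ by $\omega(t)+t$, we may assume that $\omega(t)\geq t$. Monotonicity and the Dini condition give $\omega(t)\to0$ as $t\to0$. We work at scales $0<t\leq T$, where $T<\min\{t_0,1\}$ is so small that $\omega(T)$ is below a constant depending on $n$ and $K$. The constants $c$ and $C$ do not depend on $T$.

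Fix an even function $\varphi\in C_c^\infty(B(0,1))$ with integral 1. Let $\varphi_t(x)=t^{-n}\varphi(x/t)$ and $f_t=\varphi_t*f$. Primes on $f_t$ denote derivatives in $x$.

\begin{lemma}\label{mollify}
Let $z\in\Sph$ and $0<t\leq T$, let $L$ satisfy \eqref{affine}, and put $\lambda=\lambda(z,t)=D(z,2t)/t$. Then at every point of $B(z,t)$,
\begin{gather}
\|f_t'-L'\|+|\partial_tf_t|+t\|f_t''\|\leq C\omega(t)\lambda,\label{moll1}\\
c\lambda\leq\ell(f_t')\leq\|f_t'\|\leq C\lambda.\label{moll2}
\end{gather}
\end{lemma}

\begin{proof}
Convolution with $\varphi_s$ fixes affine maps, so $f_s-L=\varphi_s*(f-L)$ for all $s>0$. The kernels $\nabla\varphi_t$, $\partial_t\varphi_t$ and $t\nabla^2\varphi_t$ are supported in $B(0,t)$ and have $L^1$ norm at most $C/t$. Since $|f-L|\leq\omega(t)t\lambda$ on $B(z,2t)$, we obtain \eqref{moll1}.

For a unit vector $v$, the vector $tL'v$ lies within $2\omega(t)t\lambda$ of $f(z+tv)-f(z)$. By \eqref{qs}, the latter has length between $t\lambda/(2M)$ and $t\lambda$. As $\omega(T)$ is small, \eqref{moll2} follows from \eqref{moll1}.
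\end{proof}

Thus $f_t|_{\Sph}$ is an immersion. We now reparameterize these immersions so that their induced metrics are almost independent of $t$.

\begin{lemma}\label{flow}
There are diffeomorphisms $g_t$ of $\Sph$, $0<t\leq T$, and a continuous surjection $g_0:\Sph\to\Sph$ such that
\begin{equation}\label{drift}
|g_t-g_0|\leq Ct\omega(t),
\end{equation}
and such that the Riemannian distances $d_t$ induced on $\Sph$ by the immersions $h_t=f_t\circ g_t$ satisfy
\begin{equation}\label{metrics}
e^{-\theta}d_T\leq d_t\leq e^{\theta}d_T,\qquad\text{where }\theta=C\int_0^T\omega(s)^2\,\frac{ds}{s}.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Sph$, let $\Pi_t(z)$ be the image of the tangent space $T_z\Sph$ under $f_t'(z)$. There is a unique $v_t(z)\in T_z\Sph$ for which
\[
V_t(z)=\partial_tf_t(z)+f_t'(z)v_t(z)
\]
is orthogonal to $\Pi_t(z)$, and $v_t(z)$ is smooth in $(z,t)$. The vectors $V_t$ and $-f_t'v_t$ are the normal and tangential parts of $\partial_tf_t$. Hence Lemma \ref{mollify} gives
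\begin{equation}\label{speeds}
|V_t(z)|\leq C\omega(t)\lambda(z,t),\qquad|v_t(z)|\leq C\omega(t).
\end{equation}
Let $g_t$ solve $\partial_tg_t=v_t\circ g_t$ with $g_T=\mathrm{id}$. Because the sphere is compact, $g_t$ exists and is a diffeomorphism for all $0<t\leq T$. By \eqref{speeds}, $|g_t-g_s|\leq Ct\omega(t)$ for $s<t$. So $g_t$ converges uniformly, as $t\to0$, to a continuous map $g_0$ satisfying \eqref{drift}. The image of $g_0$ is compact and dense, so $g_0$ is onto.

Let $\xi(s)$ be a smooth regular curve in $\Sph$. Put $Y(s,t)=g_t(\xi(s))$ and $X(s,t)=f_t(Y(s,t))=h_t(\xi(s))$. Then $\partial_tX=V_t(Y)$ is orthogonal to $\partial_sX\in\Pi_t(Y)$. Differentiating this relation in $s$ gives
\[
\tfrac12\partial_t|\partial_sX|^2=-\partial_s^2X\cdot V_t(Y).
\]
Since $|Y|=1$, the vector $\partial_s^2Y+|\partial_sY|^2Y$ is tangent to the sphere at $Y$. Therefore, up to a vector in $\Pi_t(Y)$, $\partial_s^2X$ equals
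\[
f_t''(Y)(\partial_sY,\partial_sY)-|\partial_sY|^2f_t'(Y)Y.
\]
Write $\lambda=\lambda(Y,t)$. By Lemma \ref{mollify}, \eqref{speeds} and $t\leq\omega(t)$,
\[
\bigl|\partial_t|\partial_sX|^2\bigr|\leq C\left(\frac{\omega(t)\lambda}{t}+\lambda\right)|\partial_sY|^2\,\omega(t)\lambda\leq C\,\frac{\omega(t)^2}{t}\,|\partial_sX|^2.
\]
Integrating from $t$ to $T$, we see that the speeds of $h_t\circ\xi$ and $h_T\circ\xi$ differ by a factor of at most $e^\theta$. This proves \eqref{metrics}.
\end{proof}

It remains to compare the intrinsic distance $d_T$ with Euclidean distance on the quasisphere.

\begin{proof}[Proof of Theorem \ref{param}]
By \eqref{drift} and the continuity of $f$, the maps $h_t$ converge to $h_0=f\circ g_0$, which maps $\Sph$ onto $f(\Sph)$. Let $a,b\in\Sph$. Since $|h_t(a)-h_t(b)|\leq d_t(a,b)$, we get from \eqref{metrics} that
\begin{equation}\label{upper}
|h_0(a)-h_0(b)|\leq e^\theta d_T(a,b).
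\end{equation}

For the reverse bound, put $x=g_0(a)$ and $y=g_0(b)$, and suppose that $t\in(0,T]$ satisfies $t\geq2|x-y|$. Let $L$ and $\lambda$ be as in Lemma \ref{mollify} with $z=x$. By \eqref{drift}, the points $g_t(a)$ and $g_t(b)$ lie in the spherical cap $\Sph\cap B(x,t)$. So does the shortest arc $\alpha:[0,1]\to\Sph$ joining them, which we traverse at constant speed. As $|\alpha''|=|\alpha'|^2\leq Ct^2$, the velocity $\alpha'$ stays within $Ct^2$ of its mean $g_t(b)-g_t(a)$. Hence $|\alpha'-(y-x)|\leq Ct\omega(t)$ by \eqref{drift}. Lemma \ref{mollify} and \eqref{affine} now give
\[
|(f_t\circ\alpha)'|\leq|L'(y-x)|+C\omega(t)t\lambda\leq|f(y)-f(x)|+C\omega(t)t\lambda.
\]
The curve $g_t^{-1}\circ\alpha$ joins $a$ to $b$, and its image under $h_t$ is $f_t\circ\alpha$. Thus
\begin{equation}\label{chord}
e^{-\theta}d_T(a,b)\leq d_t(a,b)\leq|f(y)-f(x)|+C\omega(t)D(x,2t).
\end{equation}
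If $x=y$, we let $t\to0$ in \eqref{chord} and find that $a=b$. So $g_0$ is injective, and $h_0:\Sph\to f(\Sph)$ is a homeomorphism. If $0<|x-y|\leq T/2$, we take $t=2|x-y|$. Then $D(x,2t)\leq C|f(y)-f(x)|$ by \eqref{qs}, and so
\begin{equation}\label{lower}
d_T(a,b)\leq e^\theta\bigl(1+C\omega(T)\bigr)|h_0(a)-h_0(b)|\quad\text{if }|g_0(a)-g_0(b)|\leq T/2.
\end{equation}

The constants in \eqref{upper} and \eqref{lower} tend to 1 as $T\to0$. Given $\delta>0$, fix $T$ so that both are at most $\sqrt{1+\delta}$. Every point of the smooth Riemannian manifold $(\Sph,d_T)$ has a normal coordinate chart which is $\sqrt{1+\delta}$-bi-Lipschitz on a small ball of $\RR^{n-1}$. Composing these charts with $h_0$ gives the required local parameterizations.

Finally, by compactness $|h_0(a)-h_0(b)|$ is bounded below on the pairs not covered by \eqref{lower}, and $d_T$ is comparable to the Euclidean distance on $\Sph$. Hence $h_0$ is bi-Lipschitz. It follows that $f(\Sph)$ is $(n-1)$-rectifiable and has finite $\surf$ measure.
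\end{proof}

\section{Local Bounds on Affine Approximation}

To pass from Theorem \ref{param} to Theorem \ref{main}, we need affine approximations whose error is linear in the local dilatation $\tK_f$.

\begin{theorem}\label{approx}
There are $\epsilon_0,\beta\in(0,1)$, depending only on $n$, with the following property. Let $f:\RR^n\to\RR^n$ be $K$-quasiconformal, and suppose that $\tK_f(B(z,2r))\leq\epsilon\leq\epsilon_0$. Then for each $0<t\leq r/4$ there is an affine map $L$ such that
\begin{equation}
\sup_{B(z,t)}|f-L|\leq C\bigl(\epsilon+(t/r)^\beta\bigr)D(z,t).
\end{equation}
\end{theorem}

We first show how this gives the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\tK_f(A_t)$ is nondecreasing, \eqref{dini} implies that it tends to $0$ with $t$. For $z\in\Sph$ and small $t$ we have $B(z,2\sqrt t)\subset A_{2\sqrt t}$. Theorem \ref{approx}, with $r=\sqrt t$ and with $2t$ in place of $t$, therefore yields \eqref{affine} for the nondecreasing function
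\[
\omega(t)=C\bigl(\tK_f(A_{2\sqrt t})+t^{\beta/2}\bigr).
\]
The substitution $s=2\sqrt t$, $dt/t=2\,ds/s$, shows that $\omega(t)^2\,dt/t$ is integrable near $0$. Now apply Theorem \ref{param}.
\end{proof}

We turn to Theorem \ref{approx}. The aim is to bound the Taylor remainder $f(y)-f(x)-f'(x)(y-x)$ on average in $x$, for each fixed $y$. After translations and possibly a reflection, we may assume in the next three lemmas that
\begin{equation}\label{normal}
y=0,\qquad f(0)=0,\qquad Jf>0\ \text{a.e.},\qquad\tK_f(B(0,r))\leq\epsilon\leq\epsilon_0.
\end{equation}
Let $\sigma=\surf(\Sph)$ and $d\mu=|x|^{-n}dx$. At almost every $x$, define
\[
e=\frac{x}{|x|},\qquad\nu=\frac{f}{|f|},\qquad N=\frac{|x|}{|f|}f',\qquad p=N^T\nu,\qquad q=(\det N)N^{-1}\nu.
\]
The function $w=\log(|f|/|x|)$ is continuous and locally in $W^{1,n}$ on $\RR^n\setminus\{0\}$, and
\[
|x|\nabla w=p-e.
\]
We set $u=|p-e|$ and $G(s)=s^2+s^n$. If $f$ is a similarity, then $p=q=e$ and $u=0$.

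The first lemma says that the vector field $|x|^{1-n}(q-e)$ has no divergence and no flux around the origin.

\begin{lemma}\label{divfree}
If $\psi\in W^{1,n}(\RR^n)$ has compact support and is constant near $0$, then
\begin{equation}
\int|x|\nabla\psi\cdot(q-e)\,d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $|q|\leq\|N\|^{n-1}$ is locally in $L^{n/(n-1)}$ away from $0$, we may mollify and assume that $\psi$ is smooth. By (Q1), $\Psi=\psi\circ f^{-1}$ belongs to $W^{1,n}$, has compact support, equals $\psi(0)$ near $0$, and satisfies $\nabla\psi=(f')^T(\nabla\Psi\circ f)$ almost everywhere. Changing variables and then integrating along rays, we get
\[
\int|x|\nabla\psi\cdot q\,d\mu=\int(\nabla\Psi\circ f)\cdot\frac{f}{|f|^n}\,Jf\,dx=\int\nabla\Psi(\xi)\cdot\frac{\xi}{|\xi|^n}\,d\xi=-\sigma\psi(0).
\]
The same formula for the identity map has $e$ in place of $q$. Subtract the two.
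\end{proof}

The second lemma is linear algebra.

\begin{lemma}\label{pointwise}
If $\epsilon_0=\epsilon_0(n)$ is small enough, then almost everywhere in $B(0,r)$, with constants depending only on $n$,
\begin{align}
(p-e)\cdot(q-e)&\geq c\,G(u)-C\epsilon^2,\label{coercive}\\
|q-e|&\leq C(\epsilon+u+u^{n-1}),\label{growth}\\
|f(x)-f'(x)x|&\leq C(\epsilon+u)|f(x)|,\label{taylor}\\
G(u)&\leq C(1+\det N).\label{crude}
\end{align}
\end{lemma}

\begin{proof}
Let $m=|p|$, so that $|m-1|\leq u\leq m+1$. Multiplying the two ratios in \eqref{dilatation} gives $\|N\|\leq(1+\epsilon)\ell(N)$. Also $\ell(N)\leq m\leq\|N\|$. So every singular value of $N$ is within $\epsilon m$ of $m$. In particular $m^n\leq C\det N$, which proves \eqref{crude}. The singular value decomposition provides an orthogonal matrix $O$ with
\[
\|N-mO\|\leq\epsilon m,\qquad\|(\det N)N^{-1}-m^{n-1}O^T\|\leq C\epsilon m^{n-1}.
\]
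It follows that $|p-mO^T\nu|\leq\epsilon m$ and
\begin{equation}\label{qp}
|q-m^{n-2}p|\leq C\epsilon m^{n-1}\leq C\epsilon(1+u^{n-1}).
\end{equation}
Together with $|m^{n-2}p-e|\leq m^{n-2}u+|m^{n-2}-1|\leq C(u+u^{n-1})$, this gives \eqref{growth}. Next, expanding both sides shows that
\[
(p-e)\cdot(m^{n-2}p-e)=\tfrac12(m^{n-2}+1)u^2+\tfrac12(m^{n-2}-1)(m^2-1).
\]
The last term is nonnegative, so the right side is at least $c\,G(u)$. By \eqref{qp}, replacing $m^{n-2}p$ by $q$ costs at most $C\epsilon(u+u^n)$. For small $\epsilon_0$ this is at most $\frac c2G(u)+C\epsilon^2$, and \eqref{coercive} follows.

Finally, $|\nu-mOe|=|mO^T\nu-e|$, because both have square $1-2m\,\nu\cdot Oe+m^2$. Hence
\[
\frac{|f(x)-f'(x)x|}{|f(x)|}=|\nu-Ne|\leq|mO^T\nu-e|+\epsilon m\leq u+2\epsilon m\leq C(\epsilon+u).\qedhere
\]
\end{proof}

The third lemma is the energy estimate.

\begin{lemma}\label{energy}
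There is $\beta=\beta(n)\in(0,1)$ such that for $0<t\leq r/4$,
\begin{equation}\label{energyest}
\int_{t<|x|<4t}u^2\,d\mu\leq C\bigl(\epsilon^2+(t/r)^{2\beta}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For an exponent $\gamma\in(0,1]$ to be chosen, let
\[
\rho(s)=\min\{s/t,\,t/s\}^\gamma,\qquad\kappa=(t/r)^\gamma,\qquad\eta=\max\{\rho-\kappa,0\},
\]
and let $\bar w(s)$ be the mean of $w$ over the sphere $|x|=s$. We regard $\rho$, $\eta$ and $\bar w$ as radial functions. Then $\eta$ vanishes outside $\Omega=\{t^2/r<|x|<r\}$, and $|x||\eta'|=\gamma\rho$ almost everywhere in $\Omega$. Apply Lemma \ref{divfree} to
\[
\psi(x)=\eta(|x|)w(x)+\int_{|x|}^\infty\eta'(s)\bar w(s)\,ds,
\]
whose gradient is $\eta\nabla w+\eta'(w-\bar w)e$. This gives
\begin{equation}\label{parts}
\int_\Omega(\rho-\kappa)\,(p-e)\cdot(q-e)\,d\mu\leq\gamma\int_\Omega\rho\,|w-\bar w|\,|q-e|\,d\mu.
\end{equation}
By \eqref{growth} and Young's inequality,
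\[
|w-\bar w|\,|q-e|\leq C\bigl(G(|w-\bar w|)+G(u)+\epsilon^2\bigr).
\]
Recall that $u=|x||\nabla w|$. On almost every sphere $|x|=s$, the Poincar\'e inequalities with exponents $2$ and $n$ bound the integral of $G(|w-\bar w|)$ by $C(n)$ times the integral of $G(u)$. As $\rho$ is radial, \eqref{parts} and \eqref{coercive} yield
\[
c_1\int_\Omega(\rho-\kappa)G(u)\,d\mu\leq C_1\gamma\int_\Omega\rho\,G(u)\,d\mu+C_1\epsilon^2\int_\Omega\rho\,d\mu,
\]
where $c_1$ and $C_1$ depend only on $n$. Fix $\gamma=\min\{1,c_1/(2C_1)\}$. All the integrals are finite and $\int\rho\,d\mu=2\sigma/\gamma$, so we may absorb the first term on the right to get
\begin{equation}\label{absorbed}
\int_\Omega\rho\,G(u)\,d\mu\leq C\epsilon^2+2\kappa\int_\Omega G(u)\,d\mu.
\end{equation}

A crude bound suffices for the last integral. The set $\Omega$ is covered by at most $C\log(r/t)$ annuli $\{s\leq|x|\leq2s\}$. On each of them $\max|f|\leq M\min|f|$ by (Q2), so the image of each has $\mu$ measure at most $\sigma\log M$. Since $\det N\,d\mu=|f|^{-n}Jf\,dx$, we obtain from \eqref{crude} that
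\[
\int_\Omega G(u)\,d\mu\leq C\bigl(\mu(\Omega)+\mu(f(\Omega))\bigr)\leq C\log(r/t).
\]
So the last term in \eqref{absorbed} is at most $C(t/r)^{\gamma/2}$. The annulus $\{t<|x|<4t\}$ lies in $\Omega$, and $\rho\geq1/4$ there. This proves \eqref{energyest} with $\beta=\gamma/4$.
\end{proof}

We now let the point $y$ vary.

\begin{proof}[Proof of Theorem \ref{approx}]
Let $U=\{x:2t<|x-z|<3t\}$, and define the affine map
\[
L(y)=\frac1{|U|}\int_U\bigl(f(x)+f'(x)(y-x)\bigr)\,dx.
\]
Fix $y\in B(z,t)$. Then $U\subset\{x:t<|x-y|<4t\}$, and so
\[
|f(y)-L(y)|\leq Ct^{-n}\int_{t<|x-y|<4t}|f(y)-f(x)-f'(x)(y-x)|\,dx.
\]
Since $B(y,r)\subset B(z,2r)$, we may normalize as in \eqref{normal}, without changing the right side. By \eqref{taylor}, the Cauchy--Schwarz inequality and Lemma \ref{energy}, the right side is at most
\[
C\,D(y,4t)\int_{t<|x|<4t}(\epsilon+u)\,d\mu\leq C\bigl(\epsilon+(t/r)^\beta\bigr)D(y,4t).
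\]
Finally, $D(y,4t)\leq D(z,8t)\leq CD(z,t)$ by \eqref{qs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} J. M. Anderson, J. Becker and F. D. Lesley, \emph{Boundary values of asymptotically conformal mapping}, J. London Math. Soc. (2) \textbf{38} (1988), 453--462.

\bibitem{ABT} J. Azzam, M. Badger and T. Toro, \emph{Quasiconformal planes with bi-Lipschitz pieces and extensions of almost affine maps}, Adv. Math. \textbf{275} (2015), 195--259.

\bibitem{BGRT} M. Badger, J. T. Gill, S. Rohde and T. Toro, \emph{Quasisymmetry and rectifiability of quasispheres}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2023--2037; arXiv:1201.1581.

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1012.

\bibitem{Dy} E. Dyn'kin, \emph{Estimates for asymptotically conformal mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{22} (1997), 275--304.

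\bibitem{GMRV} V. Gutlyanski\u{\i}, O. Martio, V. Ryazanov and M. Vuorinen, \emph{On local injectivity and asymptotic linearity of quasiregular mappings}, Studia Math. \textbf{128} (1998), 243--271.

\bibitem{H} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{HW} G. Hong and L. Wang, \emph{A new proof of Reifenberg's topological disc theorem}, Pacific J. Math. \textbf{246} (2010), 325--332.

\bibitem{MV} P. Mattila and M. Vuorinen, \emph{Linear approximation property, Minkowski dimension, and quasiconformal spheres}, J. London Math. Soc. (2) \textbf{42} (1990), 249--266.

\bibitem{P} I. Prause, \emph{Flatness properties of quasispheres}, Comput. Methods Funct. Theory \textbf{7} (2007), 527--541.

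\bibitem{Re} Yu. G. Reshetnyak, \emph{Stability Theorems in Geometry and Analysis}, Kluwer, Dordrecht, 1994.

\bibitem{T} T. Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. \textbf{77} (1995), 193--227.

\bibitem{V} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, Berlin, 1971.

\bibitem{Z} Y. R.-Y. Zhang, \emph{A sharp stability inequality of Liouville's theorem for quasiregular mappings on bounded domains}, preprint, 2026, arXiv:2609.24041.

\end{thebibliography}

\end{document}
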